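\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\te}{\theta}
\newcommand{\nb}{\nabla}
\newcommand{\pt}{\partial}
\newcommand{\un}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\sm}{\setminus}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\title{Energies penalizing oblique oscillations: structure of the defect measure in arbitrary dimension}
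\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldman and Merlet introduced energies, depending on an exponent $\te\in(0,1]$, which vanish when $u(x_1,x_2)$ depends on only one of the variables $x_l\in\R^{n_l}$. We describe the defect measure $\nb_1\nb_2u$ of functions with finite energy for all $\te$, $n_1$ and $n_2$, with no boundedness or Lipschitz assumption.

For $\te=1$, where only the planar case had been treated, the defect measure is carried by countably many Lipschitz hypersurfaces. It is the sum of a rectifiable part living on $C^1$ hypersurfaces $\{F(x_1)=G(x_2)\}$, a Cantor part and a tensor rectifiable part of codimension two. For $W^{1,1}$ solutions of the associated differential inclusion only the first part is present, and the gradient has strong traces. For $\te<1$ we extend tensor rectifiability to all measurable functions. In both cases we find the optimal constant in the energy bound.
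\end{abstract}

\section{Introduction}

Let $n_1,n_2\ge1$, $n:=n_1+n_2$ and $\R^n=\X_1\times\X_2$ with $\X_l=\R^{n_l}$. We view the factors as subspaces and write $z=z_1+z_2$. Let $\Om=\Om_1\times\Om_2$ be a product of bounded domains. We fix $\te_1,\te_2>0$ with
\[
\te:=\te_1+\te_2\le1,
\]
and a radial kernel $\rho\ge0$ supported in $B_1$ with $\int\rho=1$. Set $D_zu(x):=u(x+z)-u(x)$ and $\rho_\eps:=\eps^{-n}\rho(\cdot/\eps)$. Goldman and Merlet~\cite{GM1,GM2} associate with a measurable $u:\Om\to\R$ the energy
\[
\E(u):=\liminf_{\eps\downarrow0}\E_\eps(u),\qquad
\E_\eps(u):=\int_{\R^n}\int_{\Om^\eps}\frac{|D_{z_1}u|^{\te_1}|D_{z_2}u|^{\te_2}}{|z|^2}\,dx\,\rho_\eps(z)\,dz,
\]
where $\Om^\eps$ is the set of points of $\Om$ at distance more than $\eps$ from $\pt\Om$. It is a discrete counterpart of the differential inclusion
\begin{equation}\label{incl}
|\nb_1u|\,|\nb_2u|=0\quad\text{almost everywhere in }\Om .
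\end{equation}
Our subject is the \emph{defect measure}, the matrix valued distribution
\[
\mu[u]:=\nb_1\nb_2u .
\]
The restriction $\te\le1$ is natural: for the corresponding energies with $\te>1$, $\mu[u]$ need not be a finite measure even if $u$ is Lipschitz~\cite{GM1}.

We need some vocabulary. A subset of $\R^d$ is called \emph{rectifiable} if it is a Borel subset of a countable union of $C^1$ hypersurfaces (a countable set if $d=1$). A measure is \emph{tensor rectifiable} if it has the form
\[
m\,\nu_1\otimes\nu_2\,\HH^{n-2}\restr(\Sigma_1\times\Sigma_2),
\]
with $m$ scalar, $\Sigma_l\subset\Om_l$ rectifiable and $\nu_l(x_l)$ a unit normal to $\Sigma_l$. A \emph{ridge} is a $C^1$ hypersurface
\[
\{x:F(x_1)=G(x_2),\ \nb F(x_1)\ne0,\ \nb G(x_2)\ne0\},\qquad F\in C^1(\X_1),\ G\in C^1(\X_2).
\]
It is the crease of the roof function $\min(F(x_1),G(x_2))$. The unit normal to a hypersurface of $\R^n$ is denoted $\nn=\nn_1+\nn_2$.

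The following is known from~\cite{GM2} for functions of finite energy. (We use the numbering of the arXiv version.)
\begin{enumerate}[(a)]
\item If $\te<1$ and $u$ is bounded, $\mu[u]$ is tensor rectifiable and $\int|m|^\te d\HH^{n-2}\le C\E(u)$ (Theorem~1.12).
\item If $\te=1$ and $n_1=n_2=1$, $\mu[u]$ is carried by a set of $\sigma$-finite length (Theorem~1.17).
\item If moreover $u$ is Lipschitz, $\mu[u]$ is $1$-rectifiable and $\nb u$ has traces. This holds for all Lipschitz solutions of~\eqref{incl} such that $\mu[u]$ is a measure (Theorems~1.19 and~3.2).
\end{enumerate}
To our knowledge, no structure theorem was available for $\te=1$ and $n\ge3$, and in the plane nothing was known about the geometry of the set in~(b) beyond the Lipschitz case. We remove the restrictions on the dimension and on $u$ from all three statements. The main result is Theorem~\ref{thm:main}.

\subsection{The case $\te<1$}

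For unbounded functions $\mu[u]$ may fail to be a measure, so we state the result in terms of mixed differences. Let
\[
\Delta_zu:=D_{z_1}D_{z_2}u,\qquad R_z:=[0,1]z_1+[0,1]z_2,\qquad \Om_z:=\{x:x+R_z\subset\Om\}.
\]

\begin{theorem}\label{thm:sub}
Let $\te<1$ and let $u$ be measurable with $\E(u)<\infty$. There exist rectifiable sets $\Sigma_l\subset\Om_l$ and a Borel function $m$ on $\Sigma:=\Sigma_1\times\Sigma_2$ with the following properties.
\begin{enumerate}[(i)]
\item For every $z$ with $z_1,z_2\neq0$ and almost every $x\in\Om_z$,
\[
\Delta_zu(x)=\sum_{y\in\Sigma\cap(x+R_z)}m(y)\,\sign\big[(z_1\cdot\nu_1(y_1))(z_2\cdot\nu_2(y_2))\big],
\]
and the sum converges absolutely.
\item $\displaystyle\int_\Sigma|m|^\te\,d\HH^{n-2}\le2\pi n\,\E(u)$.
\item If $u\in L^1\loc$, then $\mu[u]$ is a Radon measure if and only if $m\in L^1\loc(\HH^{n-2}\restr\Sigma)$. In that case $\mu[u]=m\,\nu_1\otimes\nu_2\,\HH^{n-2}\restr\Sigma$.
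\end{enumerate}
\end{theorem}

The proof of~(a) in~\cite{GM2} uses White's slicing theorem~\cite{W} and the theory of tensor flat chains~\cite{GM3}. We keep from~\cite{GM3} the idea of studying the map $x_1\mapsto u(x_1,\cdot)$, but replace both tools by a short argument. The Sobolev inequality in $x_2$ shows that suitable averages of $u$ in $x_2$ are $BV$ functions of $x_1$ whose derivative is purely a jump part. Reducing rectifiability to properties of $BV$ functions is an idea found in~\cite{AK,J}.

\begin{remark}\label{rem:sharp}
The constant $2\pi n$ is optimal for every $\te\le1$ and every $\rho$. Let $\Om=(-1,1)^n$, let $e\in\X_1$, $e'\in\X_2$ be coordinate vectors and let $u:=\un_{\{x\cdot e>0,\ x\cdot e'>0\}}$. The numerator in $\E_\eps$ equals $1$ when $0<x\cdot e<-z\cdot e$ and $0<x\cdot e'<-z\cdot e'$, and vanishes almost everywhere else. By~\eqref{gauss} below, $\E(u)=2^{n-2}/(2\pi n)$. On the other hand $|m|=1$ on a set of measure $2^{n-2}$.
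\end{remark}

\begin{remark}
The condition in~(iii) can fail. Let $n_2\ge2$ and let $B^k$ be disjoint balls of radii $r_k=c2^{-k}$ in a compact subset of $\Om_2$. Let $g:=\sum r_k^{1-n_2}\un_{B^k}$ and $u:=\un_{\{x\cdot e>0\}}g(x_2)$. The numerator in $\E_\eps$ is at most $\un_{\{|x\cdot e|<|z|\}}\sum r_k^{(1-n_2)\te}|D_{z_2}\un_{B^k}|$, so $\E(u)<\infty$. However, $g\in L^1\sm BV\loc$.
\end{remark}

\subsection{The case $\te=1$}

In the critical case the defect measure splits into three parts, much like the gradient of a $BV$ function.

\begin{theorem}\label{thm:main}
Let $\te=1$, $n_1,n_2\ge1$, and let $u\in L^1\loc(\Om)$ with $\E(u)<\infty$. Set $\mu:=\mu[u]$.
\begin{enumerate}[(i)]
\item $|\mu|(\Om)\le2\pi n\,\E(u)$, and the constant is optimal.
\item $\mu$ is concentrated on a countable union of $(n-1)$-dimensional Lipschitz graphs, and $d\mu/d|\mu|$ has rank one $|\mu|$-almost everywhere.
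\item $\mu=\mu^{\rm r}+\mu^{\rm c}+\mu^{\rm j}$ is the sum of three mutually singular measures such that:
\begin{enumerate}[$(*)$]
\item $\mu^{\rm r}=m\,\nn_1\otimes\nn_2\,\HH^{n-1}\restr\Sigma$, where $m$ is scalar and $\Sigma$ is contained in countably many ridges;
\item $\mu^{\rm c}$ is concentrated on an $\HH^{n-1}$-negligible set and vanishes on the sets which are $\sigma$-finite for $\HH^{n-2}$;
\item $\mu^{\rm j}$ is tensor rectifiable.
\end{enumerate}
\item If $\nb_1u$ or $\nb_2u$ belongs to $L^1\loc$, then $\mu=\mu^{\rm r}$.
\end{enumerate}
\end{theorem}

In~(ii) there is no exceptional $\HH^{n-1}$-negligible set: the graphs also carry the Cantor part.

\begin{remark}
All three parts occur. As in~\cite[Remark~1.18]{GM2}, take $u:=\phi(\min(x\cdot e,x\cdot e'))$ with $\phi$ bounded and nondecreasing. With $s:=x\cdot e$, the numerator in $\E_\eps$ vanishes unless $|s-x\cdot e'|\le|z|$, and it is at most $\phi(s+2|z|)-\phi(s-2|z|)$. Hence $\E(u)<\infty$. The absolutely continuous, Cantor and jump parts of $\phi'$ produce $\mu^{\rm r}$, $\mu^{\rm c}$ and $\mu^{\rm j}$.
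\end{remark}

Following the proof of~(c), we decompose $\mu$ along the level sets of $u$. Let
\[
\chi_t:=\un_{\{u>t\}},\qquad\kappa_t:=\mu[\chi_t].
\]
The condition we use is that $\kappa_t$ is a Radon measure for almost every $t$ and
\begin{equation}\label{H}
\int_\R|\kappa_t|(U)\,dt<\infty\qquad\text{for every open }U\Subset\Om .
\end{equation}
It holds for all functions of finite energy. In the plane the level sets are polygons, and~\cite{GM2} follows their corners one by one. No such description is available in higher dimension. Instead we prove that the corners of $u$ are among those of countably many roofs $\min(f_k(x_1),g_k(x_2))$.

\begin{theorem}\label{thm:roofs}
Let $u\in L^1\loc(\Om)$ satisfy~\eqref{H}. There exist bounded functions $f_k\in BV(\Om_1)$ and $g_k\in BV(\Om_2)$, $k\ge1$, such that for almost every $t$ the measure $\kappa_t$ is tensor rectifiable and concentrated on
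\[
\bigcup_k\ \pt^*\{f_k>t\}\times\pt^*\{g_k>t\}.
\]
\end{theorem}

The difficulty is that $u$ need not be in $BV$, because rough stripes are invisible to the energy. The point of the theorem is that $f_k$ and $g_k$ do not depend on $t$, so that their level sets are nested. Nestedness gives the Lipschitz graphs through a cone argument modelled on that of Del Nin~\cite{DN}. Finally, the product form of the energy forces $\nn_1\ne0$ and $\nn_2\neq0$ on the rectifiable part, which leads to the ridges.

The same method applies to the differential inclusion, without any reference to the energy.

\begin{theorem}\label{thm:sob}
Let $u\in W^{1,1}\loc(\Om)$ satisfy~\eqref{incl} and assume that $\mu[u]$ is a Radon measure. There exist a Borel set $\Sigma$ contained in countably many ridges and Borel maps $a:\Sigma\to\X_1\sm\{0\}$, $b:\Sigma\to\X_2\sm\{0\}$, $\varsigma:\Sigma\to\{\pm1\}$ such that
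\[
\mu[u]=\varsigma\,\frac{a\otimes b}{\sqrt{|a|^2+|b|^2}}\,\HH^{n-1}\restr\Sigma .
\]
At $\HH^{n-1}$-almost every $x\in\Sigma$, the vector $\nn=\varsigma(b-a)/|b-a|$ is normal to $\Sigma$ and
\[
\lim_{r\downarrow0}\frac1{r^n}\int_{B_r}\big|\nb u(x+y)-a(x)\un_{\{y\cdot\nn>0\}}-b(x)\un_{\{y\cdot\nn<0\}}\big|\,dy=0 .
\]
The assumptions hold in particular if $\te=1$, $u\in W^{1,1}\loc$ and $\E(u)<\infty$.
\end{theorem}

\subsection{Conventions and notation}

Matrices carry the Euclidean norm, and Radon measures are locally finite. We denote by $(e_i)$, $(e_j')$ the standard bases of $\X_1$, $\X_2$ and by $\pt_i$, $\pt_j'$ the corresponding derivatives. A cube is an open cube $Q=Q_1\times Q_2\Subset\Om$. Differences are integrated only where they are defined. For $\Sigma_l$ rectifiable, $\HH^{n-2}\restr(\Sigma_1\times\Sigma_2)$ is the product of the measures $\HH^{n_l-1}\restr\Sigma_l$.

For a function $f$ of $d$ variables, $S_f$ is the approximate discontinuity set, $\tilde f$ the approximate limit outside $S_f$, and $J_f$ the jump set. We let $\pt^*A:=J_{\un_A}$ be the set of points where $A$ blows up to a half-space. We use the following facts from~\cite[Chapter~3]{AFP}.
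\begin{enumerate}[(B1)]
\item If $f\in BV$, then $S_f$ and $J_f$ agree with a rectifiable set up to $\HH^{d-1}$-negligible sets, and $\nb f$ vanishes on $\HH^{d-1}$-negligible sets. For $\Sigma$ rectifiable, $\nb f\restr\Sigma=(f^+-f^-)\nu\,\HH^{d-1}\restr\Sigma$.
\item A bounded function is in $BV$ if and only if the perimeter of $\{f>t\}$ is integrable in $t$, and then $|\nb f|=\int\HH^{d-1}\restr\pt^*\{f>t\}\,dt$. On $\pt^*\{f>t\}\sm S_f$ we have $\tilde f=t$. In particular $\nb f$ vanishes on $\{\tilde f=0\}$.
\item If $w\in L^1\loc$ and $\pt_ew$ is a Radon measure, then $w$ is $BV\loc$ on almost every line parallel to $e$. The measures $\pt_ew$ and $|\pt_ew|$ are the integrals of their one-dimensional counterparts. If $w\in BV$, the same holds for the jump parts.
\end{enumerate}
By (B3) and the area formula:
\begin{enumerate}[(B4)]
\item In the setting of (B3), $\pt_ew$ vanishes on $\HH^{d-1}$-negligible sets, and on the part of any $C^1$ hypersurface where $e$ is tangent.
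\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{S2} contains the estimates common to all values of $\te$. In Section~\ref{S3} we prove a criterion for tensor rectifiability and Theorem~\ref{thm:sub}. Section~\ref{S4} treats $\te=1$: we prove Theorems~\ref{thm:roofs}, \ref{thm:main} and~\ref{thm:sob}, in this order.

\section{Estimates on mixed differences}\label{S2}

For $0<\beta\le1$ we say that $u$ satisfies $(P_\beta)$ if for every compact $V\subset\Om$ there are $C,r>0$ such that
\[
\int_V|\Delta_zu|^\beta\,dx\le C|z_1||z_2|\qquad\text{for }|z|\le r .
\]
For $u\in L^1\loc$ and $\vhi\in C_c^\infty(\Om_z)$ we have
\begin{equation}\label{conv}
\int\vhi\,\Delta_zu=\langle z_1\cdot\mu[u]z_2,\vhi_z\rangle,\qquad\vhi_z(y):=\int_0^1\!\!\int_0^1\vhi(y-sz_1-tz_2)\,ds\,dt .
\end{equation}
Hence $\eps^{-2}\Delta_{\eps z}u\to z_1\cdot\mu[u]z_2$ as distributions. It follows that $(P_1)$ holds if and only if $\mu[u]$ is a Radon measure, and then
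\begin{equation}\label{P1}
\int_V|\Delta_zu|\le|z_1||z_2|\,|\mu[u]|(V+R_z).
\end{equation}

Let now $\E(u)<\infty$ and fix $\eps_k\downarrow0$ with $\E_{\eps_k}(u)\to\E(u)$. As in~\cite{GM1}, we use the symmetrized integrand
\[
q(x,z):=\big(|D_{z_1}u(x)|^{\te_1}+|D_{z_1}u(x+z_2)|^{\te_1}\big)\big(|D_{z_2}u(x)|^{\te_2}+|D_{z_2}u(x+z_1)|^{\te_2}\big).
\]
By subadditivity, $|\Delta_zu|^\te\le q(\cdot,z)$. We set
\[
L(z):=\sup_{U\Subset\Om}\ \liminf_{k\to\infty}\ \eps_k^{-2}\int_Uq(x,\eps_kz)\,dx .
\]

\begin{lemma}\label{lem:L}
If $u$ is measurable and $\E(u)<\infty$, then
\begin{equation}\label{L}
\int\frac{\rho(z)}{|z|^2}L(z)\,dz\le4\E(u).
\end{equation}
If moreover $u\in L^1\loc$, then $u$ satisfies $(P_\te)$.
\end{lemma}

\begin{proof}
The quantity $q(x,z)$ is the sum of the values of the numerator in $\E_\eps$ at $(x,z)$, $(x+z_1,z_2-z_1)$, $(x+z_2,z_1-z_2)$ and $(x+z,-z)$. Since $\rho$ is radial, for $U\Subset\Om$ and $\eps$ small,
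\[
\int\frac{\rho(z)}{|z|^2}\,\eps^{-2}\int_Uq(x,\eps z)\,dx\,dz\le4\E_\eps(u).
\]
Fatou's lemma and an exhaustion of $\Om$ give~\eqref{L}.

Let $L(z)<\infty$, let $V\subset U\Subset\Om$ with $V$ compact and $U$ open, and let $s,t>0$ be small. With $N:=\lfloor s/\eps_k\rfloor$ and $N':=\lfloor t/\eps_k\rfloor$, the function $\Delta_{N\eps_kz_1+N'\eps_kz_2}u$ is a sum of $NN'$ translates of $\Delta_{\eps_kz}u$. The integral over $V$ of its $\te$-th power is thus at most $NN'\int_Uq(x,\eps_kz)\,dx$. Translations are continuous in $L^1\loc$, so
\begin{equation}\label{st}
\int_V|\Delta_{sz_1+tz_2}u|^\te\le|s||t|\,L(z).
\end{equation}
Negative values of $s,t$ reduce to positive ones by a translation.

By~\eqref{L} and the radial symmetry of $\rho$, almost every pair of unit vectors in $\X_1\times\X_2$ is the pair of directions of some $z$ with $L(z)<\infty$. By Fubini there are bases $(\sigma_i)$ of $\X_1$ and $(\sigma_j')$ of $\X_2$ such that every pair $(\sigma_i,\sigma_j')$ has this property. If $z=\sum s_i\sigma_i+\sum t_j\sigma'_j$, then $\Delta_zu$ is a sum of translates of the functions $\Delta_{s_i\sigma_i+t_j\sigma_j'}u$. Thus~\eqref{st} yields $(P_\te)$.
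\end{proof}

The optimal constant comes from the following inequality. For every $n_1\times n_2$ matrix $M$,
\begin{equation}\label{gauss}
\int\frac{\rho(z)}{|z|^2}|z_1\cdot Mz_2|\,dz\ge\frac2{\pi n}|M|,\quad\text{with equality if $M$ has rank one.}
\end{equation}
Indeed, let $\gamma$ be a standard Gaussian vector in $\R^n$. The left-hand side equals $\frac1n\mathbb E|\gamma_1\cdot M\gamma_2|=\frac1n\sqrt{2/\pi}\,\mathbb E|M\gamma_2|$. Let $s_i$ be the singular values of $M$ and $\xi_i$ the coordinates of $\gamma_2$ in a corresponding orthonormal basis. By Cauchy--Schwarz, $|M||M\gamma_2|\ge\sum s_i^2|\xi_i|$, with equality in rank one, and $\mathbb E|\xi_i|=\sqrt{2/\pi}$.

\begin{proposition}\label{prop:mass}
Let $\te=1$, $u\in L^1\loc$ and $\E(u)<\infty$. Then
\[
|\mu[u]|(\Om)\le2\pi n\,\E(u)\qquad\text{and}\qquad\int_\R|\kappa_t|(\Om)\,dt\le2\pi n\,\E(u).
\]
\end{proposition}

\begin{proof}
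By Lemma~\ref{lem:L}, $\mu[u]$ is a Radon measure. By lower semicontinuity, $|z_1\cdot\mu[u]z_2|(\Om)\le L(z)$. We integrate against $\rho/|z|^2$ and use~\eqref{L} and~\eqref{gauss} with $M=d\mu[u]/d|\mu[u]|$. This gives the first bound. Next, pointwise,
\[
\int_\R|D_{z_1}\chi_t|^{\te_1}|D_{z_2}\chi_t|^{\te_2}\,dt\le\min(|D_{z_1}u|,|D_{z_2}u|)\le|D_{z_1}u|^{\te_1}|D_{z_2}u|^{\te_2}.
\]
By Fatou's lemma, $\int\liminf_k\E_{\eps_k}(\chi_t)\,dt\le\E(u)$. The second bound follows from the first one applied to $\chi_t$.
\end{proof}

\section{The case $\te<1$}\label{S3}

\subsection{A criterion for tensor rectifiability}

The one-dimensional part of the next lemma is contained in~\cite[Lemma~2.4]{GM2}.

\begin{lemma}\label{lem:jump}
Let $F\in BV(Q_1)$ satisfy $\int|D_hF|^\beta\le C|h|$ for some $\beta<1$ and all small $h$. Then $\nb F$ is concentrated on $J_F$.
\end{lemma}

\begin{proof}
By (B3) and Fatou's lemma, it suffices to show that $F'$ is atomic when $F$ is a right-continuous $BV$ function of one variable and $\int|D_hF|^\beta\le Ch$ along a sequence $h\downarrow0$. For such $h$, averaging over translations gives a grid $(s_i)$ of step $h$ with $\sum|F(s_{i+1})-F(s_i)|^\beta\le C$. The measures $\sum(F(s_{i+1})-F(s_i))\delta_{s_i}$ converge weakly to $F'$. Given $\tau>0$, at most $C\tau^{-\beta}$ increments exceed $\tau$ in absolute value, and the other ones have total mass at most $C\tau^{1-\beta}$. Hence the nonatomic part of $F'$ has mass at most $C\tau^{1-\beta}$. We let $\tau\downarrow0$.
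\end{proof}

Given a cube $Q$, fix a countable set of functions $\zeta\in C_c^\infty(Q_2)$ which is dense in $C_0(Q_2)$, and let $\mathcal T$ be the countable set of their derivatives $\pt_j'\zeta$. For $\vhi=\pt_j'\zeta\in\mathcal T$ let
\[
F^\vhi(x_1):=\int_{Q_2}u(x_1,y)\vhi(y)\,dy .
\]
If $\mu=\mu[u]$ is a Radon measure, then $F^\vhi\in BV(Q_1)$ and, for Borel sets $S\subset Q_1$,
\begin{equation}\label{DF}
\nb F^\vhi(S)=-\int_{S\times Q_2}\zeta(x_2)\,d(\mu e_j').
\end{equation}
In particular,
\begin{equation}\label{null}
|\nb F^\vhi|(S)=0\ \text{ for all }\vhi\in\mathcal T\quad\Longrightarrow\quad|\mu|(S\times Q_2)=0 .
\end{equation}

\begin{proposition}\label{prop:tensor}
If $u\in L^1\loc$ satisfies $(P_1)$ and $(P_\beta)$ for some $\beta<1$, then $\mu=\mu[u]$ is tensor rectifiable.
\end{proposition}

\begin{proof}
The statement is local. We work in a cube $Q$ so small that both estimates hold with $V=\overline Q$ for $|z|\le2\diam Q$.

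\step{Step 1. $\nb F^\vhi$ is concentrated on $J_{F^\vhi}$.}
Fix a small $h\in\X_1$, let $g=g_{x_1}:=D_hu(x_1,\cdot)$ and $p:=n/(n-1)$. Define, with integrals over $Q_2\times Q_2$,
\[
A(x_1):=\iint|g(y)-g(y')|^\beta,\qquad B(x_1):=\Big(\iint|g(y)-g(y')|^p\Big)^{1/p}.
\]
By $(P_\beta)$, $\int A\le C|h|$. By $(P_1)$ and Fatou's lemma, $g_{x_1}\in BV(Q_2)$ for almost every $x_1$ and $\int|\nb g_{x_1}|(Q_2)\,dx_1\le C|h|$. The Sobolev--Poincar\'e inequality then gives $\int B\le C|h|$.

Let $\alpha\in(0,1)$ solve $\alpha\beta+(1-\alpha)p=1$. Since $\vhi$ has mean zero, H\"older's inequality yields
\[
|D_hF^\vhi|\le C\iint|g(y)-g(y')|\le CA^\alpha B^{(1-\alpha)p}\le C(A+B)^\gamma,
\]
where $\gamma:=\alpha+(1-\alpha)p=1+\alpha(1-\beta)>1$. Hence $\int|D_hF^\vhi|^{1/\gamma}\le C|h|$ and Lemma~\ref{lem:jump} applies.

\step{Step 2. Conclusion.}
Let $\Sigma_1$ be a rectifiable set which contains $\HH^{n_1-1}$-almost all of $\bigcup_{\vhi\in\mathcal T}J_{F^\vhi}$. By Step~1, (B1) and~\eqref{null}, the projection of $|\mu|\restr Q$ on $Q_1$ is absolutely continuous with respect to $\HH^{n_1-1}\restr\Sigma_1$. We disintegrate
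\[
\mu\restr Q=(\HH^{n_1-1}\restr\Sigma_1)\otimes\mu_{x_1}.
\]
Each $\nb F^\vhi$ is parallel to $\nu_1$, so~\eqref{DF} shows that $\mu_{x_1}=\nu_1(x_1)\otimes\eta_{x_1}$ with $\eta_{x_1}$ a finite $\X_2$-valued measure. Testing the identities $\pt_k'\mu_{ij}=\pt_j'\mu_{ik}$ with products of functions of $x_1$ and of $x_2$, we find that $\eta_{x_1}$ is curl free for almost every $x_1\in\Sigma_1$. It is therefore the gradient of a function in $BV(Q_2)$.

Exchanging the variables, $\mu\restr Q$ is also concentrated on $Q_1\times\Sigma_2$ for some rectifiable set $\Sigma_2$. Hence $\eta_{x_1}$ is concentrated on $\Sigma_2$ for almost every $x_1$. By (B1), it is a scalar function times $\nu_2\,\HH^{n_2-1}\restr\Sigma_2$. This concludes the proof.
\end{proof}

\subsection{Functions of finite energy}

Let $\Sigma=\Sigma_1\times\Sigma_2$ be a product of rectifiable sets and let $z_1,z_2\neq0$. Set $j_z:=(z_1\cdot\nu_1)(z_2\cdot\nu_2)$ and let $P$ be the plane spanned by $z_1,z_2$. The projection of $\Sigma$ on $P^\perp$ has Jacobian $|j_z|/(|z_1||z_2|)$. The area formula thus gives, for $h\ge0$ Borel,
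\begin{equation}\label{area}
\int_\Sigma h|j_z|\,d\HH^{n-2}=|z_1||z_2|\int_{P^\perp}\sum_{y\in\Sigma\cap(p+P)}h(y)\,dp ,
\end{equation}
and $j_z\neq0$ on $\Sigma\cap(p+P)$ for almost every $p$. Let $a:\Sigma\to\R^N$ be such that $|a|^\beta$ is locally integrable for some $\beta\le1$. On almost every plane $p+P$, $|a|^\beta$ and hence $|a|$ is locally summable. We may therefore define, for almost every $x\in\Om_z$,
\[
T_za(x):=\sum_{y\in\Sigma\cap(x+R_z)}a(y)\sign j_z(y).
\]

\begin{lemma}\label{lem:slices}
\begin{enumerate}[(i)]
\item Let $v\in L^1\loc$ and let $a$ be scalar and locally integrable on $\Sigma$. Then $\mu[v]=a\,\nu_1\otimes\nu_2\,\HH^{n-2}\restr\Sigma$ if and only if $\Delta_zv=T_za$ almost everywhere in $\Om_z$ for every $z$ with $z_1,z_2\ne0$.
\item For $a$ as above, any norm on $\R^N$, $0<\gamma\le1$ and $U\Subset\Om$ open,
\[
\liminf_{\eps\downarrow0}\ \eps^{-2}\int_U|T_{\eps z}a|^\gamma\,dx\ge\int_{\Sigma\cap U}|a|^\gamma|j_z|\,d\HH^{n-2}.
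\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Fubini and~\eqref{area}, $\int\vhi\,T_za=\int_\Sigma\vhi_z\,a\,j_z\,d\HH^{n-2}$. Comparing with~\eqref{conv} gives one implication. For the other one, replace $z$ by $\eps z$, divide by $\eps^2$ and let $\eps\downarrow0$.

(ii) Consider a plane $p+P$ on which $|a|$ is locally summable and $j_z\neq0$, and finitely many points $y$ of $\Sigma\cap U$ in this plane. For $\eps$ small the rectangles $y-\eps R_z$ are disjoint, lie in $U$ and have area $\eps^2|z_1||z_2|$. On each of them $|T_{\eps z}a|$ tends uniformly to $|a(y)|$. The lower limit of the normalized integral over the plane is thus at least $|z_1||z_2|\sum|a(y)|^\gamma$, the sum being over $\Sigma\cap U\cap(p+P)$. We conclude with Fatou's lemma and~\eqref{area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $u^k:=\max(-k,\min(u,k))$ and $v^k:=u^k-u^{k-1}$ for $k\ge1$. The $v^k$ are bounded nondecreasing functions of $u$ and their sum is $u$, so
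\begin{equation}\label{layers}
\sum_k|v^k(x)-v^k(x')|=|u(x)-u(x')| .
\end{equation}
In particular $\E(v^k)<\infty$. By Lemma~\ref{lem:L}, $v^k$ satisfies $(P_\te)$, and also $(P_1)$ because it is bounded. By Proposition~\ref{prop:tensor},
\[
\mu[v^k]=m^k\,\nu_1\otimes\nu_2\,\HH^{n-2}\restr\Sigma .
\]
Taking countable unions, we may assume that $\Sigma=\Sigma_1\times\Sigma_2$ does not depend on $k$. Lemma~\ref{lem:slices}(i) gives $\Delta_zv^k=T_zm^k$.

By~\eqref{layers}, $(\sum_k|\Delta_zv^k|)^\te\le q(\cdot,z)$. We apply Lemma~\ref{lem:slices}(ii) to $a=(m^1,\dots,m^N)$ with the $\ell^1$ norm and $\gamma=\te$, and let $N\uparrow\infty$ and $U\uparrow\Om$. With $\overline m:=\sum|m^k|$ we obtain
\[
\int_\Sigma\overline m^{\,\te}|j_z|\,d\HH^{n-2}\le L(z).
\]
By~\eqref{L} and~\eqref{gauss}, $\int_\Sigma\overline m^{\,\te}d\HH^{n-2}\le2\pi n\,\E(u)$. Hence $m:=\sum m^k$ is defined almost everywhere on $\Sigma$ and satisfies~(ii). Since $\overline m$ is summable on almost every plane parallel to $P$, we can sum the identities $\Delta_zv^k=T_zm^k$ over $k$. This proves~(i).

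Let $u\in L^1\loc$. If $m$ is locally integrable, Lemma~\ref{lem:slices}(i) identifies $\mu[u]$. Conversely, assume that $\mu[u]$ is a Radon measure. Then~\eqref{P1} and Lemma~\ref{lem:slices}(ii) with $\gamma=1$ show that $|m||j_z|$ is locally integrable. Summing over $z=e_i+e_j'$ shows that $m$ is locally integrable.
\end{proof}

\section{The case $\te=1$}\label{S4}

\subsection{Level sets and roofs}

\begin{proof}[Proof of Theorem~\ref{thm:roofs}]
For almost every $t$, $\chi_t$ satisfies $(P_1)$. It also satisfies $(P_{1/2})$ because $\Delta_z\chi_t$ is integer valued. By Proposition~\ref{prop:tensor}, $\kappa_t$ is tensor rectifiable.

Fix a Borel representative of $u$, an interval $I=(-M,M)$, and a cube $Q$ whose $2\diam Q$-neighborhood $U$ is compactly contained in $\Om$. We construct a countable family $\mathcal F$ of bounded functions in $BV(Q_1)$ such that for almost every $t\in I$,
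\begin{equation}\label{goal}
\kappa_t\restr Q\ \text{ is concentrated on }\ Y_t\times Q_2,\qquad Y_t:=\bigcup_{f\in\mathcal F}\pt^*\{f>t\}.
\end{equation}
This suffices. Indeed, we extend these functions by zero to $\Om_1$, repeat the construction for the second variable, use countably many $Q$ and $M$, and enumerate all the resulting pairs $(f,g)$.

\step{Step 1. A weight which removes the stripes.}
Let $K(t):=|\kappa_t|(U)$, so that $K\in L^1(\R)$. For $y,y'\in Q_2$ let
\[
\delta_t^{y,y'}(x_1):=\chi_t(x_1,y)-\chi_t(x_1,y').
\]
By~\eqref{P1},
\begin{equation}\label{delta}
\iint\|D_h\delta_t^{y,y'}\|_{L^1(Q_1)}\,dy\,dy'\le C|h|K(t).
\end{equation}
We define
\[
\psi_s:=\iint(\delta_s^{y,y'})_+\,dy\,dy',\qquad d:=\int_I\psi_s\,ds .
\]
By~\eqref{delta}, $d$ is a bounded function in $BV(Q_1)$. For $\vhi\ge0$ bounded on $Q_2$, set
\[
G_t^\vhi(x_1):=d(x_1)\int_{Q_2}\chi_t(x_1,y'')\vhi(y'')\,dy''.
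\]
The second factor need not be in $BV$, but we claim that
\begin{equation}\label{BVG}
|\nb G_t^\vhi|(Q_1)\le C(1+K(t))\qquad\text{for }t\in I.
\end{equation}
The function $(\delta_s^{y,y'})_+$ is the indicator of $\{u(\cdot,y')\le s<u(\cdot,y)\}$. On this set $\chi_t(\cdot,y')=0$ if $t\ge s$, and $\chi_t(\cdot,y)=1$ if $t<s$. Therefore
\[
(\delta_s^{y,y'})_+\,\chi_t(\cdot,y'')=
\begin{cases}
(\delta_s^{y,y'})_+\,(\delta_t^{y'',y'})_+&\text{if }t\ge s,\\[2pt]
(\delta_s^{y,y'})_+\,\big(1-(\delta_t^{y,y''})_+\big)&\text{if }t<s.
\end{cases}
\]
All factors take values in $[0,1]$. We apply $D_h$, multiply by $\vhi(y'')$ and integrate in $x_1,y,y',y''$ and $s\in I$. By~\eqref{delta}, $\|D_hG_t^\vhi\|_{L^1}\le C|h|(1+K(t))$, which is~\eqref{BVG}.

\step{Step 2. Definition of $\mathcal F$.}
Let $(G_t)_{t\in I}$ be one of the countably many families
\[
G_t=d,\qquad G_t=G_t^{\vhi_+},\qquad G_t=G_t^{\vhi_-}\qquad(\vhi\in\mathcal T),
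\]
where $\vhi_\pm$ are the positive and negative parts of $\vhi$. For each $x_1$, the map $t\mapsto G_t(x_1)$ is nonincreasing and right-continuous. Given $c\in\R$, the function
\[
f(x_1):=\sup\big(\{-M\}\cup\{t\in I:G_t(x_1)>c\}\big)
\]
thus satisfies $\{f>t\}=\{G_t>c\}$ for $t\in I$. By~\eqref{BVG}, (B2) and Fubini, $f\in BV(Q_1)$ for almost every $c$. We let $\mathcal F$ consist of these functions, for all the above families and a countable dense set of such $c$. If $x_1\in J_{G_t}$ and $c$ lies strictly between the two traces, then $x_1\in\pt^*\{G_t>c\}$. Hence
\begin{equation}\label{JG}
J_{G_t}\subset Y_t .
\end{equation}

\step{Step 3. The zero set of the weight carries no mass.}
Fix $\vhi\in\mathcal T$ and let $F_t:=\int_{Q_2}\chi_t(\cdot,y)\vhi(y)\,dy$. Let $Z:=\{\tilde d=0\}$. We claim that
\begin{equation}\label{Z}
|\nb F_t|(Z)=0\qquad\text{for almost every }t\in I.
\end{equation}
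Since $\vhi$ has mean zero, $|F_t|\le C\psi_t$. For $\alpha\in L^\infty(I)$, the function $F:=\int_I\alpha(t)F_t\,dt$ is in $BV(Q_1)$ by~\eqref{DF}, and $|F|\le C\|\alpha\|_\infty d$. Thus $\tilde F=0$ on $Z$. By (B2), for every Borel set $S\subset Z$,
\[
\int_I\alpha(t)\nb F_t(S)\,dt=\nb F(S)=0 .
\]
As $\alpha$ is arbitrary, $\nb F_t(S)=0$ for almost every $t$. Letting $S$ run through the intersections of $Z$ with the rational boxes gives~\eqref{Z}.

\step{Step 4. Proof of~\eqref{goal}.}
Since $\kappa_t$ is tensor rectifiable, \eqref{DF} and (B1) show that $|\nb F_t|\ll\HH^{n_1-1}\restr J_{F_t}$. By~\eqref{Z} and (B1), at $|\nb F_t|$-almost every point $x_1$ we have either $x_1\in J_d$ or $\tilde d(x_1)>0$. In the first case $x_1\in Y_t$ by~\eqref{JG}. In the second case $x_1$ is a jump point of
\[
d\,F_t=G_t^{\vhi_+}-G_t^{\vhi_-},
\]
so one of the functions $G_t^{\vhi_\pm}$ is not approximately continuous at $x_1$. By (B1) and~\eqref{JG}, $\HH^{n_1-1}$-almost all such points belong to $Y_t$. Thus $\nb F_t$ is concentrated on $Y_t$ for every $\vhi\in\mathcal T$, and~\eqref{goal} follows from~\eqref{null}.
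\end{proof}

\begin{remark}
The set $\{(x_1,t):u(x_1,y')\le t<u(x_1,y)\}$ has segments as vertical sections. Step~3 is close in spirit to the study in~\cite{CCDM} of the perimeter of such sets over the points where the segments degenerate.
\end{remark}

\begin{lemma}\label{lem:cone}
Let $A_t\subset\X_1$ and $A_t'\subset\X_2$ be nonincreasing families of measurable sets. Then $\bigcup_t\pt^*A_t\times\pt^*A'_t$ is contained in countably many $(n-1)$-dimensional Lipschitz graphs.
\end{lemma}

\begin{proof}
Let $A\subset\R^d$, let $e$ be a unit vector and $H_e:=\{y:y\cdot e>0\}$. We write $x\in\pt^{e,k}A$ if
\[
|(A\triangle(x+H_e))\cap B_r(x)|\le\eta r^d\qquad\text{for all }r\le1/k,
\]
where $\eta=\eta(d)>0$ is small. Every point of $\pt^*A$ is in $\pt^{e,k}A$ for some integer $k$ and some $e$ in a fixed countable dense set. We claim that if $\hat A\subset A$, $x\in\pt^{e,k}A$, $y\in\pt^{e,k}\hat A$ and $r:=|y-x|\le1/(2k)$, then
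\begin{equation}\label{cone}
(y-x)\cdot e\ge-r/4 .
\end{equation}
Otherwise the half ball $B_{r/4}(y)\cap(y+H_e)$ lies in $B_{2r}(x)\sm(x+H_e)$. Each of its points is in $(y+H_e)\sm\hat A$ or in $A\sm(x+H_e)$. Its volume is then at most $\eta(4^{-d}+2^d)r^d$, which is false for $\eta$ small.

It now suffices to consider a subset $Y$ of $\bigcup_t\pt^{e,k}A_t\times\pt^{e',k}A_t'$ with diameter at most $1/(2k)$. Let $x,y\in Y$ correspond to levels $s\le t$, and let $r:=|y-x|$. By~\eqref{cone}, both $(y_1-x_1)\cdot e$ and $(y_2-x_2)\cdot e'$ belong to $[-r/4,r]$. With the unit vector $\xi:=(e-e')/\sqrt2$ we get
\[
|(y-x)\cdot\xi|\le\frac5{4\sqrt2}\,|y-x| .
\]
Since $5<4\sqrt2$, the set $Y$ lies in a Lipschitz graph over $\xi^\perp$.
\end{proof}

\subsection{The general case}

We first collect the consequences of~\eqref{H} alone.

\begin{proposition}\label{prop:struct}
Let $u\in L^1\loc$ satisfy~\eqref{H}. Then $\mu=\mu[u]$ is a Radon measure which satisfies~(ii) of Theorem~\ref{thm:main}. It decomposes as $\mu^{\rm r}+\mu^{\rm c}+\mu^{\rm j}$, with $\mu^{\rm c}$, $\mu^{\rm j}$ as in~(iii) and $\mu^{\rm r}=M\,\HH^{n-1}\restr\Sigma$ for a rectifiable set $\Sigma$ and a matrix field $M$. If in addition
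\begin{equation}\label{transv}
\nn_1\ne0\quad\text{and}\quad\nn_2\ne0\qquad|\mu^{\rm r}|\text{-almost everywhere},
\end{equation}
then $\mu^{\rm r}$ is also as in~(iii).
\end{proposition}

\begin{proof}
\textit{Step 1. Lipschitz graphs and rank one property.}
Since $u=\int(\chi_t-\un_{\{t<0\}})\,dt$, we have
\begin{equation}\label{cake}
\mu=\int_\R\kappa_t\,dt .
\end{equation}
In particular, a Borel set which is negligible for almost every $\kappa_t$ is negligible for $\mu$. Let $f_k,g_k$ be given by Theorem~\ref{thm:roofs}. By Lemma~\ref{lem:cone}, $\mu$ is concentrated on a countable union $\Gamma$ of Lipschitz graphs.

The measure $\mu$ is thus singular with respect to the Lebesgue measure. It also solves the system
\begin{equation}\label{curl}
\pt_k\mu_{ij}=\pt_i\mu_{kj},\qquad\pt_k'\mu_{ij}=\pt_j'\mu_{ik}.
\end{equation}
A matrix in the kernel of the symbol of~\eqref{curl} at $\xi$ has the form $\xi_1\otimes b$ if $\xi_1\ne0$, and the form $a\otimes\xi_2$ if $\xi_2\neq0$ (see also~\cite[Remark~1.16]{GM2}). By~\cite[Theorem~1.1]{DPR}, at almost every point of the singular part of a measure solving a linear system with constant coefficients, the polar lies in the kernel of the principal symbol at some $\xi\neq0$. Hence $d\mu/d|\mu|$ has rank one.

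\step{Step 2. The decomposition.}
Let $\Sigma_1$ and $\Sigma_2$ be rectifiable sets such that $\bigcup_kS_{f_k}\sm\Sigma_1$ is $\HH^{n_1-1}$-negligible and $\bigcup_kS_{g_k}\sm\Sigma_2$ is $\HH^{n_2-1}$-negligible. Set $\mu^{\rm j}:=\mu\restr(\Sigma_1\times\Sigma_2)$. Two rectifiable sets have the same tangent spaces almost everywhere on their intersection. So for almost every $t$, the restriction of $\kappa_t$ to $\Sigma_1\times\Sigma_2$ is a scalar function times $\nu_1\otimes\nu_2\,\HH^{n-2}$, where $\nu_l$ is the normal to $\Sigma_l$. By~\eqref{cake}, $\mu^{\rm j}$ is tensor rectifiable.

Let $S$ be a Borel set disjoint from $\Sigma_1\times\Sigma_2$ and $\sigma$-finite for $\HH^{n-2}$. We show that $|\mu|(S)=0$. After removing a set which is negligible for every tensor rectifiable measure, each $x\in S$ satisfies $x_1\notin\bigcup S_{f_k}$ or $x_2\notin\bigcup S_{g_k}$. By (B2), for fixed $k$ the sets
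\[
S\cap\big(\pt^*\{f_k>t\}\times\pt^*\{g_k>t\}\big),\qquad t\in\R,
\]
are then pairwise disjoint. Only countably many of them have positive $\HH^{n-2}$ measure. Thus $|\kappa_t|(S)=0$ for almost every $t$, as required.

We let $\mu^{\rm r}$ be the absolutely continuous part of $\mu$ with respect to the $\sigma$-finite measure $\HH^{n-1}\restr\Gamma$, and $\mu^{\rm c}:=\mu-\mu^{\rm r}-\mu^{\rm j}$. These measures have the stated properties.

\step{Step 3. Ridges.}
We use the $C^1$ approximation of $BV$ functions: outside a set of arbitrarily small Lebesgue measure, a $BV$ function and its approximate gradient coincide with a $C^1$ function and its gradient~\cite[Section~6.6]{EG}. This provides a Lebesgue negligible Borel set $N_1\subset\Om_1$ and functions $F_i\in C^1(\X_1)$ with the following property. For every $k$, at $|\nb f_k|$-almost every $x_1\notin N_1$, there is $i$ such that $\tilde f_k(x_1)=F_i(x_1)$ and $\nb F_i(x_1)\neq0$. We define $N_2$ and $G_j$ in the same way for the $g_k$.

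By (B2), for almost every $t$, $\HH^{n_1-1}$-almost every point of $\pt^*\{f_k>t\}\sm N_1$ lies in some $\{F_i=t,\ \nb F_i\ne0\}$, and similarly for $g_k$. Hence $\kappa_t$, and therefore $\mu$, is concentrated on the union of $N_1\times\Om_2$, $\Om_1\times N_2$ and the ridges defined by the pairs $(F_i,G_j)$.

Assume~\eqref{transv}. Near a point where $\nn_2\neq0$, a $C^1$ hypersurface is a graph over a hyperplane containing $\X_1$. By Fubini, it meets $N_1\times\Om_2$ there in an $\HH^{n-1}$-negligible set. Thus $|\mu^{\rm r}|(N_1\times\Om_2)=0$, and likewise $|\mu^{\rm r}|(\Om_1\times N_2)=0$. So $\mu^{\rm r}$ is concentrated on the ridges.

Finally, at $|\mu^{\rm r}|$-almost every $x$ the measures $r^{1-n}\mu(x+r\,\cdot)$ converge weakly to $M(x)\HH^{n-1}\restr\nn(x)^\perp$ as $r\downarrow0$. The limit solves~\eqref{curl}, so $M(x)$ is in the kernel of the symbol at $\nn(x)$. By~\eqref{transv}, it is a multiple of $\nn_1\otimes\nn_2$.
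\end{proof}

Condition~\eqref{transv} does not follow from~\eqref{H}, as the planar example $u=x_2\un_{\{x_1>0\}}$ shows. We now derive it from the energy. The distinction between large and small values of $D_{z_2}u$ is borrowed from the proof of~\cite[Theorem~1.17]{GM2}.

\begin{lemma}\label{lem:transv}
If $\te=1$, $u\in L^1\loc$ and $\E(u)<\infty$, then~\eqref{transv} holds.
\end{lemma}

\begin{proof}
By symmetry we may assume for contradiction that $|\mu^{\rm r}|(\{\nn_1=0\})>0$. Then there is a compact subset $S\subset\Om$ of a $C^1$ hypersurface such that $\HH^{n-1}(S)>0$, $\nn_1=0$ on $S$, and $\mu\restr S=M\HH^{n-1}\restr S$ with $M$ bounded and nonzero.

The set $\{L<\infty\}$ has positive measure. By Fubini it contains some $z$ such that $z_1\cdot Mz_2\neq0$ and $z_2\cdot\nn\ne0$ almost everywhere on $S$. Reducing $S$, we may assume that it lies in a Lipschitz graph over $z_2^\perp$. Set
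\[
\sigma:=z_1\cdot\mu z_2,\qquad\sigma':=\sigma\restr S\neq0,\qquad\sigma'':=\sigma-\sigma' .
\]
Let $\eta_\eps$ be the uniform probability measure on $-\eps R_z$. By~\eqref{conv}, $\eps^{-2}\Delta_{\eps z}u=\sigma*\eta_\eps$. Since $\sigma'$ has bounded density on a Lipschitz graph over $z_2^\perp$, averaging in the direction $z_2$ gives
\begin{equation}\label{C0}
|\sigma'*\eta_\eps|\le C_0/\eps .
\end{equation}

\step{Step 1. Truncation.}
Fix $\Lambda>0$ and an open set $U$ with $S\subset U\Subset\Om$. We let $\eps\downarrow0$ along a subsequence of $(\eps_k)$ such that $\lim\eps^{-2}\int_Uq(x,\eps z)\,dx\le L(z)$. Write
\[
w:=D_{\eps z_2}u=w'+w'',\qquad w':=\max(-\Lambda\eps,\min(w,\Lambda\eps)).
\]
Then $|D_{\eps z_1}w''|\le|\Delta_{\eps z}u|\le q(\cdot,\eps z)$. Up to extraction, $w'/\eps$ converges weakly-$*$ to some $V\in L^\infty$, and $\eps^{-2}D_{\eps z_1}w''$ converges weakly to a measure $\lambda$ on $U$. In the limit, $\sigma=\pt_{z_1}V+\lambda$ in $U$. In particular $\pt_{z_1}V$ is a measure. As $z_1$ is tangent on $S$, (B4) gives $|\pt_{z_1}V|(S)=0$. Therefore
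\begin{equation}\label{rest}
|\sigma|(S)\le|\lambda|(U)\le\liminf\ \eps^{-2}\int_U|D_{\eps z_1}w''| .
\end{equation}

\step{Step 2. Estimate of the remainder.}
Consider a point where $D_{\eps z_1}w''\neq0$. One of $|w(x)|$, $|w(x+\eps z_1)|$ exceeds $\Lambda\eps$, so
\[
q(x,\eps z)\ge|\Delta_{\eps z}u(x)|^{\te_1}(\Lambda\eps)^{\te_2}.
\]
If $|\Delta_{\eps z}u|\le2C_0\eps$ at this point, then $|\Delta_{\eps z}u|\le(2C_0/\Lambda)^{\te_2}q$ because $\te_1+\te_2=1$. Otherwise~\eqref{C0} gives $\eps^{-2}|\Delta_{\eps z}u|\le2|\sigma''*\eta_\eps|$. Inserting both bounds in~\eqref{rest},
\[
|\sigma|(S)\le(2C_0/\Lambda)^{\te_2}L(z)+2|\sigma|(\overline U\sm S).
\]
We let $\Lambda\uparrow\infty$ and shrink $\overline U$ to $S$. This gives $\sigma'=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Point (i) follows from Proposition~\ref{prop:mass} and Remark~\ref{rem:sharp}. Proposition~\ref{prop:mass} also gives~\eqref{H}, so (ii) and (iii) follow from Proposition~\ref{prop:struct} and Lemma~\ref{lem:transv}. For (iv), write $\mu_{ij}=\pt_j'(\pt_iu)$ or $\mu_{ij}=\pt_i(\pt_j'u)$. By (B4), $\mu$ vanishes on $\HH^{n-1}$-negligible sets, so $\mu=\mu^{\rm r}$.
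\end{proof}

\subsection{The case of Sobolev functions}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
Let $\mu:=\mu[u]$.

\step{Step 1. Condition~\eqref{H} holds.}
In~\cite[Proposition~3.4]{GM2} this is obtained for Lipschitz functions by mollification. Since $\pt_iu\,\pt_j'u$ is now a product of $L^1$ functions, we argue on lines instead. Let $Q$ be a cube and $\Phi\in C_c^\infty(Q\times\R)$. Integrating by parts in the direction $e_j'$ and then using $\pt_iu\,\pt_j'u=0$, we get
\begin{align*}
\int_\R\langle(\kappa_t)_{ij},\Phi(\cdot,t)\rangle\,dt
&=\int_Q\int_{-\infty}^{u(x)}\pt_i\pt_j'\Phi\,dt\,dx
=-\int_Q(\pt_i\Phi)(x,u)\,\pt_j'u\,dx\\
&=-\int_Q\pt_i\big[\Phi(x,u)\big]\,\pt_j'u\,dx .
\end{align*}
On almost every line parallel to $e_i$, $\Phi(x,u)$ is absolutely continuous with compact support and $\pt_j'u$ is $BV$. Integrating by parts on these lines, (B3) bounds the last integral by $\|\Phi\|_\infty|\mu_{ij}|(Q)$.

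Let $\chi_t^\tau$ be a mollification of $\chi_t$ in $x$ and let $Q'\Subset Q$. By duality, for $\tau$ small,
\[
\int_\R\int_{Q'}|\pt_i\pt_j'\chi_t^\tau|\,dx\,dt\le|\mu_{ij}|(Q).
\]
Letting $\tau\downarrow0$, Fatou's lemma and lower semicontinuity give~\eqref{H}.

\step{Step 2. Rectifiability.}
We have $\mu_{ij}=\pt_i(\pt_j'u)=\pt_j'(\pt_iu)$ with $\nb u\in L^1\loc$. By (B4), $\mu=\mu^{\rm r}$ and~\eqref{transv} holds. By Proposition~\ref{prop:struct}, $\mu=M\HH^{n-1}\restr\Sigma$, where $\Sigma$ is contained in countably many ridges and $M\neq0$ on $\Sigma$.

\step{Step 3. Traces.}
Let $w\in L^1\loc$ be such that $\pt_ew$ is a Radon measure. Let $\Gamma=\{y+\gamma(y)e\}$ be a $C^1$ graph over an open subset of $e^\perp$, oriented so that $\nn\cdot e>0$. By (B3), $w$ has one-sided limits $w^\pm(y)$ on $\Gamma$ along almost every line $y+\R e$. They are locally integrable, and
\begin{equation}\label{jumpf}
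\pt_ew\restr\Gamma=(w^+-w^-)(\nn\cdot e)\,\HH^{n-1}\restr\Gamma .
\end{equation}
Let $x=y^0+\gamma(y^0)e$ and let $B_r^+$ be the part of $B_r(x)$ above $\Gamma$. Integrating along the lines,
\[
\int_{B_r^+}|w-w^+(y^0)|\le Cr\,|\pt_ew|(B_{Cr}(x)\sm\Gamma)+Cr\int_{|y-y^0|<r}|w^+(y)-w^+(y^0)|\,dy .
\]
For almost every $y^0$ the right-hand side is $o(r^n)$, by~\cite[Theorem~2.56]{AFP} and Lebesgue's differentiation theorem. The same holds below $\Gamma$. Thus $w^\pm$ are strong traces, and in particular they do not depend on the choice of $e$, up to the orientation.

Near a point of a ridge $\Gamma$, both $\X_1$ and $\X_2$ have bases made of vectors transverse to $\Gamma$. We apply the above to $w=\nb_2u$ with $e\in\X_1$, and to $w=\nb_1u$ with $e\in\X_2$. It follows that $\nb u$ has strong traces $v^\pm$ almost everywhere on $\Gamma$. By~\eqref{jumpf}, almost everywhere on $\Sigma\cap\Gamma$,
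\[
M=\nn_1\otimes(v_2^+-v_2^-)=(v_1^+-v_1^-)\otimes\nn_2 .
\]
The traces belong to the closed set $\X_1\cup\X_2$. As $M\neq0$, both components jump. After possibly reversing $\nn$, we thus have $v^+=a\in\X_1\sm\{0\}$ and $v^-=b\in\X_2\sm\{0\}$. Then $M=-\nn_1\otimes b=a\otimes\nn_2$. This forces $\nn=\varsigma(b-a)/|b-a|$ with $\varsigma=\pm1$, and $M=\varsigma\,a\otimes b/|b-a|$, as claimed.

\step{Step 4. Functions of finite energy.}
Let $\te=1$, $u\in W^{1,1}\loc$ and $\E(u)<\infty$. Then $\mu$ is a measure by Proposition~\ref{prop:mass}. For every $z$, locally in measure,
\[
\eps^{-1}q(\cdot,\eps z)\longrightarrow4|z_1\cdot\nb_1u|^{\te_1}|z_2\cdot\nb_2u|^{\te_2}.
\]
If $L(z)<\infty$, Fatou's lemma shows that the limit vanishes almost everywhere. Since $\{L<\infty\}$ has positive measure, \eqref{incl} follows by Fubini.
\end{proof}

\end{document}
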